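\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
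\newtheorem{remark}[thm]{Remark}
\newtheorem*{hypA}{Hypothesis A}

\begin{document}

\title[Rationality of type A monodromy groups]{A short proof of the rationality of certain type A monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG_\ell$ be the connected algebraic monodromy group of the semisimplified $i$th $\ell$-adic cohomology of a complete smooth variety over a number field. Under a type A hypothesis at one prime, Hui proved that the groups $\bG_\ell$ are all conjugate over $\C$ and that they have a common quasi-split $\Q$-form for all large $\ell$. We give a short proof of this theorem. The root datum and its Galois action are read off from the eigenvalues of one Frobenius element. Quasi-splitness is obtained by applying class field theory to two determinant characters, without any big image theorem.
\end{abstract}

\maketitle
\tableofcontents

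\section{Introduction}

Let $K$ be a number field, $X$ a complete smooth variety over $K$, and $i\geq0$ an integer. For a prime $\ell$, write $V_\ell$ for the semisimplification of the $\Gal_K$-module $H^i_{\text{\'et}}(X_{\bar K},\Q_\ell)$. Its dimension $k$ does not depend on $\ell$, and we have a system of representations
\begin{equation}\label{sys}
\{\rho_\ell:\Gal_K\to\GL(V_\ell)\cong\GL_k(\Q_\ell)\}_\ell .
\end{equation}
The \emph{algebraic monodromy group} $\bG_\ell\subset\GL_{k,\Q_\ell}$ is the Zariski closure of the image of $\rho_\ell$. It is reductive. As in \cite{Hui18}, we take $K$ so large that every $\bG_\ell$ is connected, which is possible by a theorem of Serre \cite{Se81,LP97}. Further finite extensions of $K$ then leave $\bG_\ell$ unchanged.

For projective $X$, the Mumford--Tate conjecture predicts that all the $\bG_\ell$ come from a single group over $\Q$. Hui established a large part of this prediction under the following assumption.

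\begin{hypA}
For some prime $\ell_0$, each irreducible component of the absolute root system of $\bG_{\ell_0}$ has type $A_n$ with $n=4$, $n=6$ or $n\geq9$, and $A_4$ occurs at most once.
\end{hypA}

The purpose of this paper is to give a simpler proof of his theorem. Choose an embedding $\Q_\ell\hookrightarrow\C$ for each $\ell$.

\begin{thm}[Hui \cite{Hui18}]\label{main}
If the system \eqref{sys} satisfies Hypothesis A, then:
\begin{enumerate}[(i)]
\item the subgroups $\bG_\ell\times_{\Q_\ell}\C$ of $\GL_{k,\C}$, for all primes $\ell$, are conjugate to one another;
\item there is a connected quasi-split reductive group $\bG_\Q$ over $\Q$ with $\bG_\ell\cong\bG_\Q\times_\Q\Q_\ell$ for all sufficiently large $\ell$.
\end{enumerate}
\end{thm}

The proof in \cite{Hui18} is built on three earlier papers. From \cite{Hui13} it takes the $\ell$-independence of the formal bi-character and a case analysis of the lengths and angles of roots. From Hui--Larsen \cite{HL16} it takes the quasi-splitness of $\bG_\ell$ for large $\ell$. That is deduced there from the maximality of the Galois image, which requires Nori's theory of subgroups of $\GL_k(\F_\ell)$, Bruhat--Tits theory, and the mod $\ell$ independence theorem of \cite{Hui15}. The $\Q$-form is then found by comparing local and global cocycles. Later work treats the invariance of roots in other situations \cite{Hui20,HY26}, $\Q$-forms at all primes assuming ordinariness \cite{Hui24}, and abelian quotients \cite{BH26}. We know of no other proof of Theorem \ref{main}.

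No result of these papers is used below. We rely on four standard theorems on \'etale cohomology (\S\ref{inputs}), on class field theory and algebraic Hecke characters, and on the basic theory of reductive groups.

Here is an outline. For a well-chosen place $v$, the group $\X\subset\bar\Q^\times$ generated by the Frobenius eigenvalues at $v$ is the character group of a maximal torus of $\bG_\ell$ for every $\ell$ prime to $v$. Its Weyl-invariant elements are, up to powers, the values at $v$ of Hecke characters (Proposition \ref{inv}). We use this description twice. In \S\ref{roots} it places the roots of any two of the groups, with full rank, in one root system. Counting coordinates shows that the two root data on $\X$ are equal. In \S\ref{qs} it shows, for large $\ell$, that each $\PGL_n$-factor of $\rho_\ell$ fixes at most one lattice class. One exists by a ramification argument, and being unique it descends to a reductive model over $\Z_\ell$. Finally, $\Gal_\Q$ acts on $\X$ because $\X$ consists of algebraic numbers, and this action defines $\bG_\Q$ (\S\ref{proof}).

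Several ideas are borrowed. Lemma \ref{serre} is Serre's method of Frobenius tori \cite{Se81}, and we include its proof. Adjoining Hecke characters to detect the derived group is the idea of \cite[\S3]{Hui13}; Proposition \ref{inv} is a form of the bi-character theorem proved there. A common ambient root system appears in Larsen--Pink \cite{LP90} and in a construction of Yu (see \cite[\S2.1]{HY26}). Root data and $\Q$-forms are extracted from Frobenius tori in \cite{Pi98,Hui18,Zy20}. The argument of \S\ref{qs} is modelled on Serre's treatment of Borel subgroups and normalizers of Cartan subgroups for elliptic curves \cite{Se72}; tame inertia and class field theory also enter \cite{Hui15}.

\begin{remark}
The corollaries in \cite{Hui18} on the size of the Galois image combine Theorem \ref{main} with the maximality theorem of \cite{HL16}. We do not reprove maximality.
\end{remark}

\section{Preliminaries on $\ell$-adic representations}

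For a finite place $v$ of a number field, let $p_v$ and $q_v$ be the characteristic and the order of the residue field, $I_v$ an inertia group, and $\Frob_v$ a geometric Frobenius element. The letter $\iota$ denotes an embedding $\bar\Q\to\bar\Q_\ell$; in particular it determines $\ell$. The sign $\equiv$ means equality in the residue field $\bar\F_\ell$ of $\bar\Q_\ell$.

\subsection{Tame characters}
Let $w\mid\ell$ be a place that is unramified over $\Q$. The action of $I_w$ on $\ell^{1/(\ell^f-1)}$ gives a fundamental character $\theta_f:I_w\to\bar\F_\ell^\times$ of level $f$ and order $\ell^f-1$ \cite[\S1]{Se72}.

\begin{definition}
A character $\chi:I_w\to\bar\F_\ell^\times$ has \emph{amplitude at most $C$} if, for some $f$,
\[
\chi=\theta_f^{\,a_0+a_1\ell+\dots+a_{f-1}\ell^{f-1}}\qquad\text{with digits } a_j\in\Z,\ |a_j|\leq C.
\]
\end{definition}

The level can be replaced by any multiple, by repeating the digits. Hence bounds on amplitudes add when characters are multiplied or divided. Moreover,
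\begin{equation}\label{digits}
\text{if $\chi=1$ and $C<\ell-1$, then all the digits vanish.}
\end{equation}
Indeed, the exponent is then a multiple of $\ell^f-1$ of smaller absolute value, so it is zero. Reducing modulo $\ell$ gives $a_0=0$, then $a_1=0$, and so on.

\subsection{\'Etale cohomology}\label{inputs}
There is a finite extension $K_0$ of $K$ such that the following hold over $K_0$ and over each of its finite extensions.
\begin{enumerate}[(a)]
\item (Deligne \cite[3.3.9]{De80}) For $v$ outside a finite set $S$ and $\ell\neq p_v$, the representation $\rho_\ell$ is unramified at $v$. The characteristic polynomial $P_v$ of $\rho_\ell(\Frob_v)$ lies in $\Z[x]$, is independent of $\ell$, and has all its complex roots of absolute value $q_v^{i/2}$.
\item (de Jong, Deligne; see \cite[6.3.2]{Be97}) For all $\ell$ and all $w\nmid\ell$, the group $\rho_\ell(I_w)$ is unipotent.
\item (Faltings \cite{Fa88}) For all $\ell$, the representation $\rho_\ell$ is Hodge--Tate at the places above $\ell$.
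\item (Fontaine--Laffaille, Fontaine--Messing; see \cite{Ca08}) For $\ell\gg0$ and $w\mid\ell$, the composition factors over $\bar\F_\ell$ of the reduction of $\rho_\ell|_{I_w}$ are characters of amplitude at most $i$.
\end{enumerate}
We take $K_0$ totally imaginary and \emph{replace $K$ by the Hilbert class field of $K_0$}. Note that $\rho_\ell$ is still defined on $\Gal_{K_0}$, with values in $\bG_\ell(\Q_\ell)$.

\subsection{Hecke characters}\label{hecke}
For $a\in K^\times$ and a family of integers $m=(m_\sigma)$ indexed by the embeddings $\sigma:K\to\bar\Q$, put $a^m=\prod_\sigma\sigma(a)^{m_\sigma}$. Let $\cH$ be the group of algebraic Hecke characters of conductor $1$. These are the homomorphisms $\psi$ from the fractional ideals of $K$ to $\bar\Q^\times$ such that $\psi((a))=a^m$ for some $m$ and all $a\in K^\times$. As $\bar\Q^\times$ is divisible, a given $m$ occurs if and only if $u^m=1$ for all $u\in\cO_K^\times$. The group $\cH$ is finitely generated, and $\Gal_\Q$ acts on it with finite orbits. We recall three classical facts \cite[Chapters II, III]{Se98}.
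\begin{itemize}
\item Each $\psi\in\cH$ has a weight $e\in\Z$: every complex absolute value of $\psi(v)$ equals $q_v^{e/2}$. The number $\psi(v)$ is a unit away from $p_v$, and its valuations above $p_v$, divided by that of $q_v$, are bounded independently of $v$.
\item For each $\psi$ and $\iota$ there is a continuous character $\psi_\iota:\Gal_K\to\bar\Q_\ell^\times$, unramified outside $\ell$, with $\psi_\iota(\Frob_v)=\iota(\psi(v))$ for $v\nmid\ell$.
\item A continuous character $\Gal_K\to\bar\Q_\ell^\times$ that is Hodge--Tate above $\ell$ comes from an algebraic Hecke character. So some positive power of it is $\psi_\iota$ with $\psi\in\cH$.
\end{itemize}

\subsection{A Frobenius torus}\label{frob}
Fix a $\Gal_\Q$-stable set of generators $\psi_1,\dots,\psi_s$ of $\cH$ and consider the $\bar\Q_\ell$-representation
\[
\rho'_\iota=\rho_\ell\oplus\psi_{1,\iota}\oplus\dots\oplus\psi_{s,\iota}
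\]
of dimension $d=k+s$. Let $\bG'_\iota$ be the identity component of the Zariski closure of its image, and $r_\iota$ the rank of $\bG'_\iota$. The projection $\bG'_\iota\to\bG_\ell\times\bar\Q_\ell$ is surjective, and its kernel is central and diagonalizable. For $v\notin S$ prime to $\ell$, the characteristic polynomial of $\rho'_\iota(\Frob_v)$ is
\[
P'_v=P_v\cdot\prod_j(x-\psi_j(v))\in\Q[x].
\]
Let $\X'_v\subset\bar\Q^\times$ be the group generated by its roots.

\begin{definition}
A place $v\notin S$ is \emph{generic} if, for all $\ell\neq p_v$ and all $\iota$, the semisimple part $t'$ of $\rho'_\iota(\Frob_v)$ generates a Zariski dense subgroup of a maximal torus $\bT'_\iota$ of $\bG'_\iota$.
\end{definition}

\begin{lemma}[Serre]\label{serre}
There are infinitely many generic places.
\end{lemma}

\begin{proof}
The Zariski closure of $\langle t'\rangle$ is diagonalizable, and evaluation at $t'$ identifies its character group with $\iota(\X'_v)$. So $\X'_v$ has rank at most $r_\iota$ when $v\nmid\ell$. It suffices to find, for each $\iota$, infinitely many $v$ with $\X'_v\cong\Z^{r_\iota}$. For then $r_\iota$ is independent of $\iota$, and these places are generic.

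Choose an open normal subgroup $U\subset\Gal_K$ that maps into $\bG'_\iota$ and acts trivially modulo $\ell^2$ on a stable lattice. Consider the places $v\notin S$ with $q_v=p_v\neq\ell$ and $\Frob_v\in U$. For these, $\X'_v$ is torsion-free, since a root of unity congruent to $1$ modulo $\ell^2$ is trivial.

Let $z_1,\dots,z_d$ be the roots of $P'_v$. If $z$ is a root of $P_v$, then $z$ and its complex conjugate $p_v^i/z$ are algebraic integers. Together with (a) and \S\ref{hecke}, this shows that the $z_j$ are units away from $p_v$, and that for each absolute value of $\bar\Q$ above $p_v$ or $\infty$ the vector
\[
\bigl(\log|z_j|/\log|p_v|\bigr)_j\in\tfrac1{2\cdot d!}\Z^d
\]
is bounded independently of $v$. By Kronecker's theorem and torsion-freeness, $\prod z_j^{c_j}=1$ if and only if $(c_j)\in\Z^d$ is orthogonal to all these vectors. Thus, as $v$ varies, the Zariski closure of the group generated by $(z_1,\dots,z_d)$ runs through finitely many subtori of $\Gm^d$.

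By Chebotarev's theorem, the Frobenius elements at these places are Zariski dense in $\bG'_\iota$, even if finitely many places are discarded. The characteristic polynomials of the elements of $\bG'_\iota$ form a variety of dimension $r_\iota$. Hence infinitely many $v$ give a subtorus of dimension $r_\iota$.
\end{proof}

Fix a generic place $v$, put $p=p_v$, and let
\[
\X\subset\bar\Q^\times
\]
be the group generated by the roots of $P_v$. For $\ell\neq p$, let $t\in\bG_\ell(\Q_\ell)$ be the semisimple part of $\rho_\ell(\Frob_v)$, and $\bT_\ell$ the Zariski closure of $\langle t\rangle$. Over $\bar\Q_\ell$ this is the image of $\bT'_\iota$, so it is a maximal torus of $\bG_\ell$. Each $\iota$ gives an isomorphism
\begin{equation}\label{ev}
X^*(\bT_\ell\times\bar\Q_\ell)\xrightarrow{\ \sim\ }\X,\qquad \lambda\mapsto\iota^{-1}(\lambda(t)),
\end{equation}
which takes the weights of $V_\ell$ to the roots of $P_v$, with multiplicities. By \eqref{ev} we regard the root datum of $\bG_\ell$ as a root datum $\Psi_\iota$ on $\X$, with roots $R_\iota$ and Weyl group $W_\iota$.

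\begin{prop}\label{inv}
For all $\ell\neq p$ and all $\iota$, the subgroup of $\X$ fixed by $W_\iota$ is
\[
\X_0:=\{\beta\in\X:\ \beta^N=\psi(v)\text{ for some }N\geq1\text{ and }\psi\in\cH\}.
\]
\end{prop}

\begin{proof}
We work over $\bar\Q_\ell$. A $W_\iota$-invariant $\beta$ extends to a character of $\bG_\ell$. This character occurs in a tensor construction on the faithful representation $V_\ell$, so its composite with $\rho_\ell$ is Hodge--Tate by (c). A power of the composite is therefore some $\psi_\iota$. Evaluating at $\Frob_v$ gives $\beta\in\X_0$.

Conversely, let $\beta^N=\psi(v)$. Writing $\psi$ as a monomial in the $\psi_j$, we get a character $\eta$ of $\bG'_\iota$ with $\eta(t')=\iota(\psi(v))$. The pull-back of $\beta^N$ to $\bT'_\iota$ agrees with $\eta$ at $t'$, hence on all of $\bT'_\iota$. So it is invariant under the Weyl group of $\bG'_\iota$, which the projection identifies with $W_\iota$. Since $\X$ is torsion-free, $\beta$ is invariant too.
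\end{proof}

\section{$\ell$-independence of the root datum}\label{roots}

\subsection{Rigidity of the roots}
In this subsection lattices are written additively.

\begin{lemma}\label{rigid}
Let $\Psi,\Psi'$ be reduced root data on the same lattice $\Lambda$, with roots $R,R'$ and Weyl groups $W,W'$. Suppose that $W$ and $W'$ generate a finite group $\widetilde W$ and that $\Lambda^W=\Lambda^{W'}$. If the components of $R$ are as in Hypothesis A, then $\Psi=\Psi'$.
\end{lemma}

\begin{proof}
Choose a $\widetilde W$-invariant inner product on $\Lambda\otimes\R$. Both $R$ and $R'$ span the orthogonal complement $V_\R$ of $\Lambda^W$. Let $\widetilde R$ be the set of primitive vectors $\alpha\in\Lambda$ whose orthogonal reflection $s_\alpha$ lies in $\widetilde W$. It is a finite $\widetilde W$-stable subset of $V_\R$, and $x-s_\alpha x\in\Lambda\cap\R\alpha=\Z\alpha$ for $x\in\Lambda$. A root in a component of type $A_n$ with $n\geq2$ is primitive, since some coroot takes the value $-1$ on it. Hence $\widetilde R$ is a reduced root system in $V_\R$ containing $R$.

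We claim that $\widetilde R=R$. Let $\Phi$ be an irreducible component of $\widetilde R$, of rank $r$. Then $R\cap\Phi$ is a union of components $A_{n_1},\dots,A_{n_c}$ of $R$, with $\sum n_j=r$.

If $\Phi$ is exceptional, then $r\leq8$, and Hypothesis A leaves only $A_4\subset F_4$ and $A_6\subset E_6$. Both are impossible, because $5\nmid|W(F_4)|=1152$ and $7\nmid|W(E_6)|=51840$.

So $\Phi$ is classical. Realize it as usual in $\R^N$, where $N=r+1$ in type $A$ and $N=r$ otherwise. Consider the simple roots of one $A_{n_j}$. Each makes an angle of $120^\circ$ with another, so has the form $\pm e_a\pm e_b$. Two of them are adjacent in the Dynkin diagram exactly when their supports $\{a,b\}$ share one index. No two have the same support, since they would then have the same neighbours, which is impossible for $n_j\geq4$. The supports are therefore the edges of a path through $n_j+1$ indices. The coordinates of a vector orthogonal to $A_{n_j}$ have constant absolute value along this path. A root of $\Phi$ has at most two nonzero coordinates, so if it is orthogonal to $A_{n_j}$ it vanishes along the path. The $c$ paths are thus disjoint, and
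\[
r+c=\sum_j(n_j+1)\leq N.
\]
This forces $\Phi=A_r$ and $c=1$, so $\Phi\subset R$. The claim follows.

Consequently $W'$ is generated by reflections in roots of $R$, that is, by transpositions in the product of symmetric groups $W$. It fixes no nonzero vector of $V_\R$, so it is transitive on the letters of each factor. Hence $W'=W$. Then $R'$ has the same Coxeter diagram as $R$, so its roots are primitive, and $R'=\widetilde R=R$. The coroots agree because $s_\alpha x=x-\langle x,\alpha^\vee\rangle\alpha$.
\end{proof}

\subsection{The common root datum}

\begin{thm}\label{datum}
Assume Hypothesis A and $p\neq\ell_0$. Then $\Psi:=\Psi_\iota$ depends neither on $\ell\neq p$ nor on $\iota$, and the natural action of $\Gal_\Q$ on $\X$ preserves $\Psi$.
\end{thm}

\begin{proof}
Every $W_\iota$ permutes the roots of $P_v$, which generate $\X$. So all the $W_\iota$ lie in one finite group. They have the same invariants by Proposition \ref{inv}. Lemma \ref{rigid} now shows that every $\Psi_\iota$ equals $\Psi_{\iota_0}$, where $\iota_0$ is a fixed embedding into $\bar\Q_{\ell_0}$. For $\sigma\in\Gal_\Q$, formula \eqref{ev} gives $\sigma\Psi_\iota=\Psi_{\iota\sigma^{-1}}=\Psi_\iota$.
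\end{proof}

\section{Quasi-splitness of $\bG_\ell$}\label{qs}

The generic place $v$ stays fixed. Throughout this section $\ell$ is large; in particular it differs from $p$, is unramified in $K$, and satisfies (d). Hypothesis A is not needed here.

\subsection{Characters modulo $\ell$}

\begin{lemma}\label{char}
Fix $C\geq0$ and $\beta\in\X\smallsetminus\X_0$. For $\ell\gg0$ and any $\iota$, no continuous character $\chi:\Gal_K\to\bar\F_\ell^\times$ is unramified outside $\ell$, has amplitude at most $C$ at every $w\mid\ell$, and satisfies $\chi(\Frob_v)\equiv\iota(\beta)$.
\end{lemma}

\begin{proof}
Suppose that $\chi$ is such a character and $\ell>2C+1$. Let $w\mid\ell$ have residue field $\F_w$ of order $\ell^f$, and write $\chi|_{I_w}$ at a level divisible by $f$. As $\chi$ is invariant under conjugation by $\Frob_w$, we have $\chi^{\ell^f}=\chi$ on $I_w$. Raising to the power $\ell^f$ shifts the digits cyclically by $f$. By \eqref{digits} the digits have period $f$, so we may take the level to be $f$.

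Under local class field theory, $\theta_f$ corresponds, up to inversion, to the reduction map $\cO_w^\times\to\F_w^\times$ followed by an embedding of $\F_w$ in $\bar\F_\ell$ \cite[\S1.5]{Se72}. The embeddings $\F_w\to\bar\F_\ell$, for all $w\mid\ell$, correspond bijectively to the embeddings $\sigma:K\to\bar\Q$, by reduction of $\iota\sigma$. View $\chi$ as a character of the ideals prime to $\ell$. Since $K$ is totally imaginary, Artin reciprocity gives an $m$ with all $|m_\sigma|\leq C$ such that
\[
\chi((a))\equiv\iota(a^m)\qquad\text{for all $a\in K^\times$ prime to $\ell$.}
\]

Fix generators $u_j$ of $\cO_K^\times$ and a generator $\pi$ of $\mathfrak p_v^h$, where $\mathfrak p_v$ is the prime ideal of $v$ and $h$ is the class number. Then
\[
\iota(u_j^m-1)\equiv0,\qquad \iota(\pi^m-\beta^h)\equiv0 .
\]
As $m$ is bounded, the algebraic numbers in parentheses belong to a finite set independent of $\ell$. For $\ell\gg0$ they must therefore be zero. Then $m$ is the type of some $\psi\in\cH$, and $\beta^h=\pi^m=\psi^h(v)$. This contradicts $\beta\notin\X_0$.
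\end{proof}

\subsection{A unique lattice class}

\begin{prop}\label{lattice}
The following holds for $\ell\gg0$. Let $E/\Q_\ell$ be finite and unramified, and let $\varphi:\bG_\ell\times E\to\PGL_{n,E}$ be a surjective homomorphism with $n\geq2$. Then $\varphi\rho_\ell(\Gal_K)$ fixes exactly one homothety class of $\cO_E$-lattices in $E^n$.
\end{prop}

\begin{proof}
Let $\Gal_{K_0}$ act on $\End(E^n)=E\oplus\mathfrak{pgl}_n(E)$ by conjugation through $\varphi\rho_\ell$. The second summand is a quotient of the Lie algebra of $\bG_\ell\times E$, hence a subquotient of $\End(V_\ell)\otimes E$. So $n\leq k$, and (b) and (d) give the following for every finite place $w$ of $K_0$ or of $K$.
\begin{itemize}
\item[$(*)$] The composition factors over $\bar\F_\ell$ of the reduction of $\End(E^n)|_{I_w}$ are characters. They are trivial if $w\nmid\ell$ and have amplitude at most $2i$ if $w\mid\ell$.
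\end{itemize}
Assume $\ell>\max(k,2ik+1)$, and normalize the valuation by $\ord(\ell)=1$.

\emph{Existence.} For $g\in\Gal_{K_0}$, let $\tilde g\in\GL_n(E)$ be a lift of $\varphi\rho_\ell(g)$. Consider the continuous character
\[
\kappa:\Gal_{K_0}\to\Z/n\Z,\qquad g\mapsto\ord(\det\tilde g).
\]
We show that it is everywhere unramified.

Suppose $c=\ord(\det\tilde g)$ is not divisible by $n$. The eigenvalues of $g$ on $\End(E^n)$ are the ratios of the eigenvalues of $\tilde g$, and they are units by compactness. So an eigenvalue of $\tilde g$ has the form $\lambda=u\varpi^c$, with $\varpi^n=\ell$ and $u$ a unit. Some $\tau$ in the inertia group of $\bar\Q_\ell/E$ multiplies $\varpi$ by a primitive $n$th root of unity $\zeta$. Then $\tau\lambda$ is also an eigenvalue of $\tilde g$, and $\tau\lambda/\lambda\equiv\zeta^c$. Thus, if $\kappa(g)\neq0$, some eigenvalue of $g$ on the reduction of $\End(E^n)$ is a nontrivial $n$th root of unity.

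By $(*)$, it follows that $\kappa$ is unramified at every $w\nmid\ell$. For $w\mid\ell$, the character $\kappa$ is tame because $\ell>n$. Let $g\in I_w$ lift a topological generator of tame inertia. If $\kappa(g)\neq0$, then one of the characters $\chi$ in $(*)$ satisfies $\chi\neq1$ and $\chi^n=1$. This contradicts \eqref{digits}, applied to $n$ times the digits of $\chi$, since $2in<\ell-1$.

As $K$ is the Hilbert class field of the totally imaginary field $K_0$, we conclude that $\kappa$ vanishes on $\Gal_K$. So each element of $\varphi\rho_\ell(\Gal_K)$ has lifts with unit determinant. All these lifts form a compact subgroup $\Gamma\subset\GL_n(E)$, which stabilizes a lattice $L$.

\emph{Uniqueness.} Any lattice whose class is fixed is stable under $\Gamma$, because the determinants are units. By Nakayama's lemma, it suffices to show that $\Gamma$ acts irreducibly on $\bar L=L/\ell L$. Suppose that $M\subset\bar L$ is a stable subspace of dimension $e$, with $0<e<n$. Let $\chi$ be the determinant of the action of $\Gal_K$ on
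\[
\Hom(\bar L/M,M)\subset\End(\bar L).
\]
By $(*)$, it is unramified outside $\ell$ and has amplitude at most $2ik^2$ above $\ell$.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of a lift of $\varphi\rho_\ell(\Frob_v)$ to $\Gamma$, numbered so that the first $e$ reduce to its eigenvalues on $M$. Choose $\iota$. The semisimple part of $\varphi\rho_\ell(\Frob_v)$ is $\varphi(t)$, which lies in the maximal torus $\varphi(\bT_\ell)$. So for $a\neq b$ we have $\lambda_a/\lambda_b=\iota(\alpha_{ab})$, where $\alpha_{ab}\in R_\iota$ is the pull-back of the corresponding root of $\PGL_n$. Hence
\[
\chi(\Frob_v)\equiv\iota(\beta),\qquad \beta=\prod_{a\leq e<b}\alpha_{ab}.
\]
Being the pull-back of a nonempty product of positive roots, $\beta$ is a nontrivial element of the root lattice. It is therefore not $W_\iota$-invariant, and $\beta\notin\X_0$ by Proposition \ref{inv}. Each $\alpha_{ab}$ is a weight of $\End(V_\ell)$, so $\beta$ is a product of at most $k^2$ ratios of roots of $P_v$. Thus $\beta$ lies in a finite set independent of $\ell$. For $\ell\gg0$ this contradicts Lemma \ref{char}.
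\end{proof}

\subsection{Descent}

\begin{thm}\label{quasisplit}
For $\ell\gg0$, if all components of the absolute root system of $\bG_\ell$ have type $A$, then $\bG_\ell$ is quasi-split.
\end{thm}

\begin{proof}
Take $\ell$ unramified in the splitting field of $P_v$. Then $\bT_\ell$ splits over a finite unramified extension $E/\Q_\ell$, so the adjoint group satisfies $\bG_\ell^{\ad}\times E\cong\prod_j\PGL_{n_j,E}$. Consider the $\cO_E$-models of this group of the form $\prod_j\PGL(L_j)$, with $L_j\subset E^{n_j}$ a lattice. By Proposition \ref{lattice}, exactly one of them, say $\cG$, contains the image of $\Gal_K$ in its $\cO_E$-points.

An element of $\Gal(E/\Q_\ell)$ acts on $\bG_\ell^{\ad}\times E$ by its action on matrix entries, composed with a permutation of factors, inner automorphisms and inverse transposes. Each of these operations permutes the models just considered. The image of $\Gal_K$ lies in $\bG_\ell^{\ad}(\Q_\ell)$, so it is fixed. By uniqueness, $\cG$ is stable under $\Gal(E/\Q_\ell)$.

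Since $\cO_E/\Z_\ell$ is \'etale and Galois, $\cG$ descends to a semisimple group scheme over $\Z_\ell$ with generic fibre $\bG_\ell^{\ad}$. Its special fibre has a Borel subgroup by Lang's theorem. This lifts to $\Z_\ell$ by Hensel's lemma, as the scheme of Borel subgroups is smooth \cite[\S5.2]{Co14}. Hence $\bG_\ell^{\ad}$, and so $\bG_\ell$, is quasi-split.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Let $\ell$ be any prime. By Lemma \ref{serre}, we may choose the generic place $v$ prime to $\ell\ell_0$. Theorem \ref{datum} identifies the root data of $\bG_\ell\times\C$ and $\bG_{\ell_0}\times\C$. Under this identification their representations on $\C^k$ have the same multiset of weights, namely the roots of $P_v$. An isomorphism of root data is induced by an isomorphism of groups \cite[Theorem 2.9]{Sp79}, and a representation of a connected reductive group over $\C$ is determined by its weights. So the two subgroups of $\GL_{k,\C}$ are conjugate. \qed

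\subsection{Proof of Theorem \ref{main}(ii)}
We recall the classification of quasi-split groups \cite[XXIV, 3.11]{SGA3}. Let $F$ be a field of characteristic zero and $\Psi$ a reduced root datum with Weyl group $W$. A connected reductive $F$-group with absolute root datum $\Psi$ determines, up to conjugacy, a homomorphism $\Gal_F\to\Aut(\Psi)/W$. It is given by the Galois action on the characters of any maximal $F$-torus. Every continuous homomorphism $\Gal_F\to\Aut(\Psi)/W$ arises from a quasi-split group, which is unique up to isomorphism.

Fix a generic place $v$ prime to $\ell_0$. By Theorem \ref{datum}, the action of $\Gal_\Q$ on $\X\subset\bar\Q^\times$ defines a continuous homomorphism
\[
\mu:\Gal_\Q\to\Aut(\Psi)/W.
\]
Let $\bG_\Q$ be the corresponding quasi-split group.

Let $\ell\neq p$, and use an embedding $\iota$ to view $\Gal_{\Q_\ell}$ as a subgroup of $\Gal_\Q$. Since $t$ is a $\Q_\ell$-point of $\bT_\ell$, the isomorphism \eqref{ev} is $\Gal_{\Q_\ell}$-equivariant. So $\bG_\ell$ and $\bG_\Q\times_\Q\Q_\ell$ both have root datum $\Psi$ and homomorphism $\mu|_{\Gal_{\Q_\ell}}$. The components of $\Psi$ have type $A$, so $\bG_\ell$ is quasi-split for $\ell\gg0$ by Theorem \ref{quasisplit}. For such $\ell$, uniqueness gives $\bG_\ell\cong\bG_\Q\times_\Q\Q_\ell$. \qed

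\begin{thebibliography}{SGA3}

\bibitem[Be97]{Be97} P. Berthelot, \emph{Alt\'erations de vari\'et\'es alg\'ebriques (d'apr\`es A. J. de Jong)}, S\'eminaire Bourbaki, exp. 815, Ast\'erisque \textbf{241} (1997).

\bibitem[BH26]{BH26} G. B\"ockle and C. Y. Hui, \emph{On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

\bibitem[Ca08]{Ca08} X. Caruso, \emph{Conjecture de l'inertie mod\'er\'ee de Serre}, Invent. Math. \textbf{171} (2008).

\bibitem[Co14]{Co14} B. Conrad, \emph{Reductive group schemes}, in Autour des sch\'emas en groupes I, Panor. Synth\`eses \textbf{42/43}, Soc. Math. France, 2014.

\bibitem[De80]{De80} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[Fa88]{Fa88} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem[Hui13]{Hui13} C. Y. Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. \textbf{20} (2013); arXiv:1204.5271.

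\bibitem[Hui15]{Hui15} C. Y. Hui, \emph{$\ell$-independence for compatible systems of (mod $\ell$) representations}, Compos. Math. \textbf{151} (2015); arXiv:1305.2001.

\bibitem[Hui18]{Hui18} C. Y. Hui, \emph{On the rationality of certain type A Galois representations}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6771--6794; arXiv:1411.6280.

\bibitem[Hui20]{Hui20} C. Y. Hui, \emph{The abelian part of a compatible system and $\ell$-independence of the Tate conjecture}, Manuscripta Math. \textbf{161} (2020); arXiv:1603.01283.

\bibitem[Hui24]{Hui24} C. Y. Hui, \emph{On the rationality of algebraic monodromy groups of compatible systems}, J. Eur. Math. Soc. (2024), doi:10.4171/JEMS/1438.

\bibitem[HL16]{HL16} C. Y. Hui and M. Larsen, \emph{Type A images of Galois representations and maximality}, Math. Z. \textbf{284} (2016); arXiv:1305.1989.

\bibitem[HY26]{HY26} C. Y. Hui and J. Yu, \emph{Determining representations from type A irreducible formal characters}, arXiv:2612.07125.

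\bibitem[LP90]{LP90} M. Larsen and R. Pink, \emph{Determining representations from invariant dimensions}, Invent. Math. \textbf{102} (1990).

\bibitem[LP97]{LP97} M. Larsen and R. Pink, \emph{A connectedness criterion for $\ell$-adic Galois representations}, Israel J. Math. \textbf{97} (1997).

\bibitem[Pi98]{Pi98} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998).

\bibitem[Se72]{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem[Se81]{Se81} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no. 133, Springer, 2000.

\bibitem[Se98]{Se98} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, A K Peters, 1998.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. \textbf{153}, Springer, 1970.

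\bibitem[Sp79]{Sp79} T. A. Springer, \emph{Reductive groups}, Proc. Sympos. Pure Math. \textbf{33}, part 1, Amer. Math. Soc., 1979.

\bibitem[Zy20]{Zy20} D. Zywina, \emph{Determining monodromy groups of abelian varieties}, arXiv:2009.07441.

\end{thebibliography}

\end{document}
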